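\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\E}{\cls{E}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\MA}{\cls{MA}}
\newcommand{\prMA}{\mathrm{pr}\cls{MA}}
\newcommand{\SIZE}{\cls{SIZE}}
\newcommand{\smart}{\cls{smart}\text{-}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\Write}{\mathsf{Write}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Verify}{\mathsf{Verify}}
\newcommand{\TT}{\mathsf{TT}}
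\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}

\title{Near-Maximum Circuit Lower Bounds with Merlin-Arthur Queries:\\ A Simple Proof without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ren and Williams (2026) proved that $\E^{\prMA}/_1$, exponential time with a promise-$\MA$ oracle and one advice bit, requires circuits of size $2^n/n$. We give a short, self-contained proof of their theorem, including the guarantee that all oracle queries satisfy the promise. We keep the iterative win-win method, but use neither the PCP theorem nor any analysis of bounded-round $\cls{P}^{\NP}$ computations. The object that we iterate is an optimization problem of the form $\max\{v:\forall z\ D(v,z)=1\}$, and the only algebra needed is one sum-check protocol.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Almost every Boolean function on $n$ bits needs $\Omega(2^n/n)$ gates~\cite{Sha49}, but the counting argument behind this fact does not say where to find one. How small can a uniform complexity class be and still contain such a \emph{near-maximum hard} function? For a long time the record stood at the third level of the exponential hierarchy~\cite{Kan82,MVW99}. Chen, Hirahara, and Ren~\cite{CHR24} brought it down to $\cls{S}_2\E/_1$, and Li~\cite{Li24} removed the advice with a much shorter proof. Chen, Li, and Liang~\cite{CLL25} then reached exponential-time Arthur-Merlin protocols with subexponential advice.

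Merlin-Arthur classes resisted longer. Superpolynomial lower bounds for them are classical~\cite{BFT98,CR11}, but the arguments go through Karp--Lipton collapses and stop at half-exponential size. Ren and Williams~\cite{RW26} recently got past this point, proving a near-maximum lower bound for $\E^{\prMA}/_1$. (For comparison with the results above, $\cls{P}^{\prMA}\subseteq\cls{S}_2\cls{P}$~\cite{HV25}.) Theirs is the only proof we know of. It develops a theory of $\cls{P}^{\NP}$ computations with few rounds of queries and short witnesses, and encodes the histories of these computations with a Reed--Muller-based PCP. We show that neither ingredient is needed.

\subsection{Our Results}

An algorithm with a $\prMA$ oracle is \emph{smart} if all its queries satisfy the promise (see Section~\ref{sec:smart}). We reprove the main theorem of~\cite{RW26} in its strong form, with smart queries and the size bound $2^n/n$.

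\begin{theorem}[Main Result; first proved in~\cite{RW26}]\label{thm:main}
$\smart\E^{\prMA}/_1\not\subseteq\SIZE[2^n/n]$. In particular, some language in $\E^{\prMA}/_1$ needs more than $2^n/n$ gates on infinitely many input lengths $n$.
\end{theorem}

Our contribution is the proof. Beyond the simulation of algorithms by circuits, it assumes only elementary facts about finite fields, interpolation, and the number of zeros of a polynomial. Everything else is proved below.

\paragraph{Range Avoidance.} In the Range Avoidance problem $\Avoid$~\cite{KKMP21}, the input is a circuit $G:\bits^\ell\to\bits^{\ell+1}$, and the goal is to find a \emph{non-output} of $G$, that is, an $(\ell+1)$-bit string outside its range. We also recover the algorithm of~\cite{RW26} for this problem.

\begin{theorem}[First proved in~\cite{RW26}]\label{thm:avoid}
For every constant $e\ge1$ there is a smart deterministic polynomial-time algorithm, with a $\prMA$ oracle and one advice bit depending on $\ell$, that for infinitely many $\ell$ solves $\Avoid$ on all circuits $G:\bits^\ell\to\bits^{\ell+1}$ of size at most $\ell^e$.
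\end{theorem}

\subsection{Techniques}

\subsubsection{The Iterative Win-Win Method}

The iterative win-win method was introduced in~\cite{CLORS23} and first applied to $\Avoid$ in~\cite{CHR24}. It starts from a brute-force algorithm and moves through instances of polynomially growing size. At each step it examines a transcript of the current algorithm. If the transcript has a small circuit, the algorithm can be sped up. Otherwise the transcript is a hard truth table, and the Je\v{r}\'abek--Korten reduction~\cite{Jer04,Kor21} turns it into an algorithm for the next instance that is faster relative to the instance size.

That reduction uses an $\NP$ oracle, so a speed-up by Merlin and Arthur has to account for the oracle's negative answers. Ren and Williams do this in four steps. They bound the number of query rounds in the reduction. They convert bounded-round computations into lexicographic maximization problems, in the style of Krentel~\cite{Kre88}. They encode the long optimal solution by a PCP, from which Arthur reads a prefix by self-correction. Finally, they track time, rounds, and witness length through the iteration.

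\subsubsection{Iterating an Optimization Problem}

We pass an optimization problem from one input length to the next, so there is no algorithm to simulate. A \emph{program} is a circuit $D(v,z)$, and its \emph{optimum} is the largest $v$ such that $D(v,z)=1$ for all $z$. If $D$ has size $S$ and $z$ ranges over at most $S^d$ values, we say that the program has \emph{dimension} $d$. The definition of $\Avoid$, namely $\forall z\ G(z)\ne v$, is already a program, though one of large dimension.

The claim $\forall z\ D(v,z)=1$ can be proved by a sum-check protocol in which the honest prover's entire strategy is a \emph{table} of $S^{O(d)}$ bits. Consider the table for the optimal $v$.
\begin{description}
\item[(Win)] If the table has a small circuit, Merlin can send $v$ together with that circuit. We then find the optimum by prefix search with smart queries.
\item[(Improve)] Otherwise, let $G'$ be a polynomially larger $\Avoid$ instance. Using $G'$, a short string $x$ can be read as a huge memory, in which every write either succeeds or exposes a non-output of $G'$~\cite{Kor22}. Consider the new problem
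\[
\text{maximize }(v,j,x)\quad\text{subject to}\quad
\begin{cases}
D(v,z)=1\text{ for all }z,\\
x\text{ stores the first $j$ bits of the table for }v.
\end{cases}
\]
The hard table does not fit in the memory. So, at the optimum, writing one more bit must fail, and the failure solves $\Avoid$ on $G'$.
\end{description}

\paragraph{The key point.} The new problem is again a program. Each bit of a sum-check table is easy to compute from the earlier bits, so the second constraint is a universal statement over $S^{O(d)}$ positions. Measured against the new size bound $S^C$, for a large constant $C$, the dimension is at most $d/2$. A program of dimension one has a table of polynomial length, so we must eventually win.

This is also why no PCP is needed. Candidate solutions stay short enough for Merlin to send in full. Arthur never has to test or decode an encoding of a long witness.

\paragraph{Relation to earlier work.} From~\cite{RW26} we keep the overall plan, the schedule of input lengths, and the idea of a smart prefix search in which Merlin supplies a circuit for a long proof. The last is a form of the easy witness method~\cite{IKW02}. Both tools in Section~\ref{sec:tools} are versions of known constructions and are credited there. The idea that a partial run of the Je\v{r}\'abek--Korten reduction has a short description, and that the most advanced run reveals a non-output, comes from Li~\cite{Li24} and Korten and Pitassi~\cite{KP24}. The new step is Lemma~\ref{lem:improve}, which applies this idea to a sum-check table in order to turn a program into another program of half the dimension.

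\section{Preliminaries}

Logarithms are in base two. We identify $\bits^m$ with $\{0,\dots,2^m-1\}$, so that lexicographic and numerical order agree. We identify a string of length $2^m$ with the function on $\bits^m$ whose truth table it is.

Circuits have arbitrary gates of fan-in at most two, including constants. The \emph{size} of a circuit is its number of gates, and $\SIZE[s(n)]$ is the class of languages with circuits of size at most $s(n)$ for all large $n$. We write $|D|$ for the total number of inputs, gates, and outputs of a circuit $D$. Every truth table of length $L$ has a circuit of size at most $3L$, namely a tree of multiplexers.

\subsection{Smart Merlin-Arthur Queries}\label{sec:smart}

We use the standard complete problem for $\prMA$. A query is a circuit $A(w,r)$, where $w$ is Merlin's message and $r$ is Arthur's randomness. It is a \textsc{Yes} instance if $\Pr_r[A(w,r)=1]=1$ for some $w$, and a \textsc{No} instance if $\Pr_r[A(w,r)=1]\le1/2$ for all $w$. A computation is \emph{smart}~\cite{GS88} if each of its queries is of one of these two kinds. An $\NP$ query is the special case in which $A$ ignores $r$, so it always satisfies the promise.

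A language is in $\smart\E^{\prMA}/_1$ if some deterministic $2^{O(n)}$-time oracle algorithm, given a suitable advice bit depending only on the input length $n$, decides it and is smart on every input. As in~\cite{RW26}, queries may have length $2^{O(n)}$, and nothing is required when the advice is wrong.

\subsection{The Truth Table Generator}

We use the following standard encoding of circuits (see~\cite{FM05}).

\begin{lemma}\label{lem:tt}
There are circuits $\TT_n:\bits^{2^n-1}\to\bits^{2^n}$, constructible in time $2^{O(n)}$, such that for all large $n$, no non-output of $\TT_n$ has a circuit of size at most $2^n/n$.
\end{lemma}
\begin{proof}
Let $s=\lfloor 2^n/n\rfloor$. Describe a circuit of size at most $s$ by a depth-first search from its output, numbering the gates in order of discovery. On reaching a new gate, write a flag bit and the four-bit type of the gate, and then visit its two predecessors. (Treat a gate of smaller fan-in as a binary gate that ignores some arguments.) On reaching an input or an old gate, write a flag bit and its number. There are at most $s$ steps of the first kind and $s+1$ of the second. For large $n$, the length of the description is therefore at most
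\[
(s+1)\bigl(\log(n+s)+7\bigr)\le(2^n/n+1)(n-\log n+8)\le 2^n-1 .
\]
Let $\TT_n$ map each description, padded with zeros, to the truth table of its circuit, and map all other strings to the all-zero string.
\end{proof}

\section{Compressed Memory and Sum-Check Tables}\label{sec:tools}

\subsection{A Memory from an \texorpdfstring{$\Avoid$}{Avoid} Instance}

Our first tool is the tree of Goldreich, Goldwasser, and Micali~\cite{GGM86}, which underlies the Je\v{r}\'abek--Korten reduction~\cite{Jer04,Kor21}. Its use as a writable memory follows Korten~\cite{Kor22}.

\begin{lemma}\label{lem:memory}
Let $G:\bits^\ell\to\bits^{\ell+1}$ be a circuit, and let $m\ge1$. Every $x\in\bits^\ell$ determines a function $\mem_x:\bits^m\to\bits$ with the following properties.
\begin{itemize}
\item {\bf Reading:} $\mem_x(j)$ is computable from $G,x,j$ in time $\poly(|G|,m)$.
\item {\bf Writing:} Given also a bit $b$, a deterministic algorithm $\Write(G,x,j,b)$ runs in time $\poly(|G|,m)$ with an $\NP$ oracle. It returns either a non-output of $G$, or a string $x'\in\bits^\ell$ such that $\mem_{x'}(j)=b$ and $\mem_{x'}$ agrees with $\mem_x$ at every other position.
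\end{itemize}
\end{lemma}
\begin{proof}
Define $G^*:\bits^\ell\to\bits^{2\ell}$ by repeating the following step $\ell$ times: replace the first $\ell$ bits of the current string by their image under $G$. To \emph{invert} $G^*$ on a $2\ell$-bit string, repeat the opposite step $\ell$ times: replace the first $\ell+1$ bits by their lexicographically first preimage under $G$, found with the $\NP$ oracle. This either produces a preimage under $G^*$ or meets a non-output of $G$.

Label the complete binary tree of depth $m$ as follows. The root has label $x$, and the children of a node with label $y$ are labeled by the two halves of $G^*(y)$. Let $\mem_x(j)$ be the first bit of the label of leaf $j$. It is computed by walking down from the root.

To write, compute the labels of the nodes on the path to leaf $j$ and of their siblings. Give leaf $j$ the new label $b^\ell$. Then move up the path, relabeling each node by inverting $G^*$ on the concatenation of its children's current labels. If an inversion meets a non-output of $G$, return it. Otherwise return the new root label $x'$. The tree generated by $x'$ has the new labels on the path and the old labels at the siblings. Hence it has the old labels everywhere off the path.
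\end{proof}

\subsection{Sum-Check Tables}

Our second tool is a sum-check protocol~\cite{LFKN92} for the claim that a circuit accepts every input. It proceeds layer by layer as in~\cite{GKR15}, using Shen's degree reduction~\cite{She92}. That the prover's polynomials can be computed locally from one another was exploited in~\cite{TV07,CT21}.

\begin{lemma}\label{lem:table}
There are an integer constant $c\ge1$, a deterministic oracle algorithm $\Next$, and a randomized oracle algorithm $\Verify$ such that the following holds. Let $S\ge2$ be a power of two, let $1\le d\le S$, and let $E$ be a single-output circuit with $|E|\le S$ and at most $d\log S$ inputs. Then there is a string $\tau_E$ of length $S^{cd}$, the \emph{table} of $E$, with these properties.
\begin{itemize}
\item {\bf Locality:} If $\pi$ agrees with $\tau_E$ at all positions below $j$, then $\Next^\pi(E,j)=\tau_E(j)$.
\item {\bf Completeness:} If $E$ accepts every input, then $\Verify^{\tau_E}(E)$ accepts with probability $1$.
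\item {\bf Soundness:} If $E$ rejects some input, then for every $\pi$, $\Verify^\pi(E)$ accepts with probability at most $1/2$.
\end{itemize}
Both algorithms also receive $S$ and $d$, and they run in time $\poly(S)$ with any oracle.
\end{lemma}
\begin{proof}
Let $\F$ be the field with $8S^3$ elements, represented as strings of $\log|\F|$ bits. It can be constructed by exhaustive search. Fix subsets $H\subseteq H'\subseteq\F$ of sizes $S$ and $2S$. For $h\in H$, let $\delta_h$ be the polynomial of degree less than $S$ that is $1$ at $h$ and $0$ on the rest of $H$. Identify $H$ with $\bits^{\log S}$, and view $E$ as a function on $H^d$ that ignores any surplus bits. For $p\in\F^d$, let $p[i\gets h]$ denote $p$ with its $i$-th coordinate replaced by $h$.

\medskip\noindent\emph{The table.}
We use vectors in $\F^S$ with one coordinate for each input and gate of $E$, adding dummy gates if necessary. Let $\varphi:\F^S\to\F^S$ keep the input coordinates and recompute all gates in parallel, each by its multilinear polynomial in the coordinates of its predecessors. The map $\varphi$ has degree at most two. For $z\in H^d$, let $Q_0(z)$ hold the input bits given by $z$, and zeros at the gates. Each input bit depends on only one coordinate of $z$. So univariate interpolation extends $Q_0$ to a map $\F^d\to\F^S$ that has degree less than $S$ in each variable and is computable in time $\poly(S)$.

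We now make $S$ passes through the $d$ variables. Let $R=Sd$. For $t=1,\dots,R$, let $i=i(t)\in\{1,\dots,d\}$ be congruent to $t$ modulo $d$. Let $\varphi_t$ be $\varphi$ if $i=1$ and the identity otherwise. Define
\begin{equation}\label{eq:rec}
Q_t(p)=\sum_{h\in H}\delta_h(p_i)\,\varphi_t\bigl(Q_{t-1}(p[i\gets h])\bigr).
\end{equation}
Step $t$ makes the degree in $p_i$ less than $S$. It at most doubles the degrees in the other variables when $i=1$, and does not increase them otherwise. By induction, every $Q_t$ has degree less than $2S$ in each variable, and at the end of each pass these degrees are all less than $S$.

On $H^d$, equation~\eqref{eq:rec} says that $Q_t=\varphi_t\circ Q_{t-1}$. Thus for $z\in H^d$ the vector $Q_R(z)=\varphi^S(Q_0(z))$ holds the true values of all gates on input $z$. Let $P$ be the coordinate of $Q_R$ that corresponds to the output of $E$. It agrees with $E$ on $H^d$ and has degree less than $|H|$ in each variable. Therefore $P$ is the constant polynomial $1$ if and only if $E$ accepts every input.

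The table $\tau_E$ lists all values of $Q_0$, then all values of $Q_1$, and so on up to $Q_R$. This takes $(R+1)\,|\F|^d\,S\log|\F|=S^{O(d)}$ bits, which we pad with zeros to length $S^{cd}$. The algorithm $\Next$ computes $Q_0$ directly. For $t\ge1$ it computes $Q_t(p)$ from $S$ earlier entries using~\eqref{eq:rec}. This proves locality.

\medskip\noindent\emph{The verifier.}
Read the oracle $\pi$ as a list of functions $\widehat Q_0,\dots,\widehat Q_R:\F^d\to\F^S$. The verifier maintains a point $p$ and a claimed value $u$.
\begin{enumerate}
\item Choose $p\in\F^d$ uniformly and set $u=\widehat Q_R(p)$. Reject unless the output coordinate of $u$ is $1$.
\item For $t=R,\dots,1$, with $i=i(t)$, do the following. Interpolate the curve $\gamma:\F\to\F^S$ of degree less than $2S$ with $\gamma(h)=\widehat Q_{t-1}(p[i\gets h])$ for all $h\in H'$. Reject unless
\[
u=\sum_{h\in H}\delta_h(p_i)\,\varphi_t(\gamma(h)).
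\]
Then replace $p_i$ by a fresh uniform element of $\F$, and set $u=\gamma(p_i)$.
\item Compute $Q_0(p)$ directly, and accept if and only if it equals $u$.
\end{enumerate}

Suppose that $E$ accepts every input and $\pi=\tau_E$. Then in every round $\gamma$ is the true curve $h\mapsto Q_{t-1}(p[i\gets h])$, and every test passes.

Suppose instead that $E$ rejects some input. Then $P-1$ is a nonzero polynomial of total degree less than $dS$. So, except with probability $dS/|\F|$, Step~1 either rejects or leaves $u\ne Q_R(p)$. Now assume that round $t$ starts with $u\ne Q_t(p)$ and that its test passes. By~\eqref{eq:rec}, $\gamma$ is not the true curve, so the two curves agree at fewer than $2S$ points. Except with probability $2S/|\F|$, the round therefore ends with $u\ne Q_{t-1}(p)$. If $u$ is still wrong after the last round, Step~3 rejects. The acceptance probability is thus at most $(dS+2SR)/|\F|\le3/8$.
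\end{proof}

\section{A Near-Maximum Circuit Lower Bound}

\subsection{A Win-Win for Programs}

\begin{definition}
Let $S\ge2$ be a power of two and let $1\le d\le S$. Let $D(v,z)$ be a single-output circuit with $|D|\le S$ and $|z|\le d\log S$. A string $v$ is \emph{feasible} if $D(v,z)=1$ for all $z$. If some $v$ is feasible, we call $D$ an \emph{$(S,d)$-program}, and we write $\opt(D)$ for its lexicographically largest feasible string. We write $\tau(D)$ for the table of the circuit $D(\opt(D),\cdot)$ given by Lemma~\ref{lem:table}.
\end{definition}

The parameters $S$ and $d$ are always supplied together with $D$. The next two lemmas treat the cases in which $\tau(D)$ is easy and hard.

\begin{lemma}[Win]\label{lem:win}
There is a deterministic algorithm that, given an $(S,d)$-program $D$ and an integer $K\ge S$, runs in time $\poly(K)$ with a $\prMA$ oracle. If $\tau(D)$ has a circuit of size at most $K$, then the algorithm is smart and outputs $\opt(D)$.
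\end{lemma}
\begin{proof}
We find $\opt(D)$ one bit at a time. Knowing a proper prefix $\sigma$ of it, we make the following query. Merlin sends a candidate $v$ and a circuit $\Pi$ of size at most $K$ on $cd\log S$ inputs. Arthur accepts if and only if $v$ begins with $\sigma1$ and $\Verify^\Pi(D(v,\cdot))$ accepts.

If the next bit of $\opt(D)$ is $1$, Merlin can send $\opt(D)$ and a circuit for $\tau(D)$. By completeness, the query is a \textsc{Yes} instance. If the next bit is $0$, every $v$ beginning with $\sigma1$ exceeds $\opt(D)$ and is therefore infeasible. By soundness, the query is a \textsc{No} instance. In both cases the promise holds and the answer is the next bit.
\end{proof}

\begin{lemma}[Improve]\label{lem:improve}
There is an integer constant $a\ge2c$ such that the following holds. Let $D$ be an $(S,d)$-program with $d$ even, let $G$ be an $\Avoid$ instance, and let $K\ge(S+|G|)^a$ be a power of two.
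\begin{enumerate}
\item From $D$ and $G$ one can construct a $(K,d/2)$-program $D'$ in deterministic time $\poly(K)$, with no oracle.
\item If $\tau(D)$ has no circuit of size at most $K$, then from $D$, $G$, and $\opt(D')$ one can compute a non-output of $G$ in deterministic time $\poly(K)$ with an $\NP$ oracle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=cd\log S$, and let $\tau_v$ denote the table of $D(v,\cdot)$, which has length $2^m$. Let $\ell$ be the number of inputs of $G$, and use the memory of Lemma~\ref{lem:memory} for $G$ and $m$.

The candidates of $D'$ are triples $(v,j,x)$, concatenated in this order, where $v$ is a candidate of $D$, $j\in\bits^m$, and $x\in\bits^\ell$. For $z\in\bits^m$, let $D'((v,j,x),z)=1$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $D(v,\bar z)=1$, where $\bar z$ is the prefix of $z$ of the length that $D$ expects;
\item[(ii)] if $z<j$, then $\mem_x(z)=\Next^{\mem_x}(D(v,\cdot),z)$.
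\end{enumerate}
By locality and induction on $z$, condition (ii) holds for all $z$ exactly when $\mem_x$ agrees with $\tau_v$ below $j$. Therefore
\begin{equation}\label{eq:feasible}
(v,j,x)\text{ is feasible for }D'\iff v\text{ is feasible for $D$, and }\mem_x\text{ agrees with $\tau_v$ below }j.
\end{equation}
In particular, $(\opt(D),0^m,0^\ell)$ is feasible.

One fixed algorithm, taking $D$ and $G$ as data, tests (i) and (ii) in time $\poly(S+|G|)$. Reading $\mem_x$ also takes time $\poly(S+|G|)$. Convert these two algorithms into circuits. For a large enough absolute constant $a\ge2c$, we get $|D'|\le K$, and every $\mem_x$ has a circuit of size at most $K$. Since $K\ge S^{2c}$, we also have $|z|=cd\log S\le(d/2)\log K$. So $D'$ is a $(K,d/2)$-program, which proves the first item.

For the second item, let $\opt(D')=(v,j,x)$. By~\eqref{eq:feasible} and the feasibility of $(\opt(D),0^m,0^\ell)$, we have $v=\opt(D)$, and $\mem_x$ agrees with $\tau(D)$ below $j$. Compute $b=\Next^{\mem_x}(D(v,\cdot),j)$, which is bit $j$ of $\tau(D)$, and run $\Write(G,x,j,b)$.

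Suppose that it returns a new memory $x'$. Then $\mem_{x'}$ agrees with $\tau(D)$ at positions $0,\dots,j$. If $j=2^m-1$, then $\tau(D)=\mem_{x'}$ has a circuit of size at most $K$, contrary to assumption. If $j<2^m-1$, then $(v,j+1,x')$ is feasible and exceeds $\opt(D')$, which is impossible. Hence $\Write$ returns a non-output of $G$.
\end{proof}

\subsection{The Lower Bound}

We apply Lemma~\ref{lem:improve} repeatedly, until Lemma~\ref{lem:win} applies.

\begin{theorem}\label{thm:uniform}
Let $\{G_n\}_{n\ge1}$ be $\Avoid$ instances such that $G_n$ has at most $2^n$ inputs and is constructible in time $2^{O(n)}$. There are an infinite set of \emph{good} integers and a deterministic algorithm with a $\prMA$ oracle that, given a good $n$, runs in time $2^{O(n)}$, is smart, and finds a non-output of $G_n$.
\end{theorem}
\begin{proof}
Let $B_n(v,z)$ be a circuit that tests whether $G_n(z)\ne v$. Its feasible strings are exactly the non-outputs of $G_n$. Fix an integer $g\ge1$ such that $|G_n|,|B_n|\le2^{gn}$ for all $n$. Set $C=a(g+1)$ and $S_n=2^{Cn}$. Then
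\begin{equation}\label{eq:size}
(S_n+|G_{Cn}|)^a\le\bigl(2\cdot2^{gCn}\bigr)^a\le2^{a(g+1)Cn}=S_{Cn}.
\end{equation}

Fix a positive integer $q$ that is not divisible by $C$, and let $n_i=C^iq$. Let $D_0=B_q$, which is an $(S_{n_0},2^q)$-program. For $i=1,\dots,q$, obtain $D_i$ from $D_{i-1}$ by Lemma~\ref{lem:improve} with $G=G_{n_i}$ and $K=S_{n_i}$, as~\eqref{eq:size} permits. Then $D_i$ is an $(S_{n_i},2^{q-i})$-program.

Call an index $i\in\{0,\dots,q\}$ \emph{easy} if $\tau(D_i)$ has a circuit of size at most $S_{n_{i+1}}$. The index $q$ is easy. Indeed, $D_q$ has $d=1$, so $\tau(D_q)$ has length $(S_{n_q})^c$, and $3(S_{n_q})^c\le(S_{n_q})^C=S_{n_{q+1}}$. Let $i$ be the least easy index, and declare $n_i$ to be good. Every positive integer has a unique representation $C^iq$ with $C\nmid q$. So different choices of $q$ give different good integers, and there are infinitely many of them.

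Given a good $n$, the algorithm recovers $q$ and $i$ from $n=C^iq$ and constructs $D_0,\dots,D_i$. Since $i$ is easy, Lemma~\ref{lem:win} with $K=S_{Cn}$ computes $\opt(D_i)$ using smart queries. If $i=0$, this string is a non-output of $G_n$. If $i>0$, then $i-1$ is not easy, so $\tau(D_{i-1})$ has no circuit of size at most $S_n$. The second item of Lemma~\ref{lem:improve} then converts $\opt(D_i)$ into a non-output of $G_n$, using only $\NP$ queries. As $i\le n$, the total time is $\poly(S_{Cn})=2^{O(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:uniform} to $G_n=\TT_n$. Let $L$ be the language whose truth table at each good length is the algorithm's output, and which is empty at all other lengths. The advice bit says whether $n$ is good. If it is, we compute the truth table and look up the input. If it is not, we reject without making any query. Thus $L\in\smart\E^{\prMA}/_1$. By Lemma~\ref{lem:tt}, $L$ needs more than $2^n/n$ gates at every sufficiently large good length $n$.
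\end{proof}

General $\Avoid$ instances are handled by Korten's argument~\cite{Kor21}, which is immediate from Lemma~\ref{lem:memory}.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
There is a constant $\lambda$, depending only on $e$, such that for large $\ell$, every $\mem_x$ built from $G$ with address length at most $\ell$ has a circuit of size at most $\ell^{\lambda}$. Let $n=n(\ell)=\lceil(\lambda+1)\log\ell\rceil$. For large $\ell$ we have $n\le\ell$ and $2^n/n\ge\ell^\lambda$. Every large integer equals $n(\ell)$ for some $\ell$, so for infinitely many $\ell$ the integer $n(\ell)$ is good for the family $\{\TT_n\}$. The advice bit marks these $\ell$, and on all others we halt at once.

On a marked $\ell$, compute a non-output $f$ of $\TT_n$ in time $2^{O(n)}=\poly(\ell)$. Starting from $x=0^\ell$, write the bits of $f$ one by one into the memory with address length $n$. If all the writes succeeded, $f$ would have a circuit of size at most $\ell^\lambda\le2^n/n$, contradicting Lemma~\ref{lem:tt} for large $\ell$. So one of them returns a non-output of $G$.
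\end{proof}

\section{Discussion}

Our proof has the same two limitations as that of~\cite{RW26}: it uses an advice bit, and it gives hardness only infinitely often. Both come from the iteration. We control neither where the first easy table appears nor what the prefix search returns when the table is hard. For $\cls{S}_2\E$, Li~\cite{Li24} removed both limitations by dispensing with the win-win argument.

\begin{question}
Does $\E^{\prMA}$, without advice, contain a language that requires circuits of size $2^n/n$ at all sufficiently large lengths?
\end{question}

Ren and Williams also ask about near-maximum lower bounds for smaller classes, such as exponential-time Merlin-Arthur with $2^{\varepsilon n}$ bits of advice. Our prefix search spends one query on each bit of the memory $x$, so it makes about $2^n$ adaptive queries. Yet the proof of Lemma~\ref{lem:improve} uses only the maximality of $v$ and $j$. Any feasible $x$ for this pair yields a non-output, and maximizing $x$ serves only to make the result canonical.

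\begin{question}
Given the optimal pair $(v,j)$, can a canonical non-output be obtained with far fewer Merlin-Arthur queries?
\end{question}

\end{document}
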